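\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\def\x{\mathbf x}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\sech{\operatorname{sech}}
\numberwithin{equation}{section}

\begin{document}
\title{Classification of solitary wave bifurcations to all orders in nonlinear Schr\"odinger equations with external potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, to every finite order, which local bifurcations of solitary waves occur in generalized nonlinear Schr\"odinger equations. A bifurcation at a zero eigenvalue of multiplicity $m$ is governed by a reduced action in $m$ variables and the propagation constant. We prove that this gradient structure is the only restriction, except that $m=1$ in one spatial dimension. Moreover, all these bifurcations occur for any single nonlinearity that is not flat at zero, such as the focusing or the defocusing cubic one, through the choice of a smooth compactly supported potential alone. Power diagrams are classified as well. In two or more dimensions, every finite family of analytic arcs through a point is a power diagram, up to translation and to any prescribed order. At a simple zero eigenvalue, by contrast, the diagram has at most two tangent lines. The examples include transcritical bifurcations and pitchfork bifurcations without symmetry in the cubic equation.
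\end{abstract}

\section{Introduction}

Solitary waves of nonlinear Schr\"odinger (NLS) equations describe guided light beams and trapped Bose--Einstein condensates. They come in families, which can turn, split or cross as the propagation constant varies. Yang \cite{Y1} studied these bifurcations for general nonlinearities and potentials. Assuming that the linearization has a simple zero eigenvalue, he obtained sufficient conditions for saddle-node, pitchfork and transcritical bifurcations, together with their power diagrams. Stability near these three bifurcations was analyzed in \cite{Y2,Y3,Y4}. Symmetry breaking has been studied in detail \cite{KKSW,KKP,PP,CMMMS}, and analytic bifurcation theory has been used to follow ground states globally \cite{KN}.

Singularity theory lists many more degenerate bifurcations \cite{AGV,GS,BD}, but it does not say which of them a given class of equations can produce. The closest answers known to us are the jet realization theorems for scalar parabolic equations of Pol\'a\v cik \cite{Po}, Prizzi and Rybakowski \cite{PR}, and Dancer and Pol\'a\v cik \cite{DP}. There the nonlinear terms are designed to fit the desired jet. In an NLS equation, the nonlinearity is usually fixed by the medium, and the bifurcation parameter enters only through the term $\mu u$.

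In this paper we show that these constraints exclude nothing. For a fixed nonlinearity of either sign, every finite jet of a gradient bifurcation problem is produced by some potential. The multiplicity of the zero eigenvalue is arbitrary in dimensions $N\ge2$, and is necessarily one when $N=1$. Thus the three types in \cite{Y1} are extended to a complete list. We also find all power diagrams of isolated bifurcations for $N\ge2$, and prove that fewer diagrams are possible for $N=1$. As in \cite{Po,PR,DP}, jets are controlled through the linear independence of certain products of functions. The main new step is the construction of waves that are degenerate to a prescribed order and can still be fully unfolded by the potential.

\section{Preliminaries}

The generalized NLS equations are
\begin{equation}
iU_t+\nabla^2U+F(|U|^2,\x)U=0,\qquad \x\in\R^N .
\end{equation}
Here $F$ is real and smooth, and $F$ and its derivatives are bounded when the first argument is bounded. A solitary wave is a solution $U=e^{i\mu t}u(\x)$ with $u\ne0$ real, so that
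\begin{equation}\label{e:u}
\nabla^2u-\mu u+F(u^2,\x)u=0 .
\end{equation}
We take $u$ in the Banach algebra $X=H^{\lfloor N/2\rfloor+1}(\R^N)$, put $Y=H^{\lfloor N/2\rfloor-1}(\R^N)$, and write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. The power of $u$ is $P=\langle u,u\rangle$. Equation (\ref{e:u}) says that $S'(u,\mu)=0$, where $S':X\times\R\to Y$ is the gradient in $u$ of the action
\[
S(u,\mu)=\frac12\int\Big(|\nabla u|^2+\mu u^2-\int_0^{u^2}F(r,\x)\,dr\Big)d\x .
\]
Let $L_1=\nabla^2-\mu+\partial_u[F(u^2,\x)u]$, and let $L_{10}$ be this operator at a wave $(u_0,\mu_0)$.

\medskip
\textbf{Assumption 1} \ Zero is an isolated eigenvalue of $L_{10}$, of finite multiplicity $m\ge1$.
\medskip

We use the standard Lyapunov--Schmidt reduction \cite{GS} in the following form. Call $\phi=(\phi_1,\dots,\phi_m)\in Y^m$ a \emph{frame} if the Fredholm operator
\begin{equation}\label{e:border}
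X\times\R^m\ni(w,c)\longmapsto(L_{10}w+c\cdot\phi,\ \langle\phi,w\rangle)\in Y\times\R^m ,
\end{equation}
which has index zero, is invertible. Any basis of $\ker L_{10}$ is a frame. For small $(z,\lambda)\in\R^m\times\R$, the system
\begin{equation}\label{e:LS}
S'(\hat u,\mu_0+\lambda)=c\cdot\phi,\qquad\langle\phi,\hat u-u_0\rangle=z
\end{equation}
has a unique solution $(\hat u,c)$ near $(u_0,0)$, and it is smooth in $(z,\lambda)$. The \emph{reduced action} $W(z,\lambda)=S(\hat u,\mu_0+\lambda)$ satisfies
\begin{equation}\label{e:W}
\nabla_zW=c,\qquad 2W_\lambda=\langle\hat u,\hat u\rangle .
\end{equation}
Hence the waves near $u_0$ correspond to the critical points of $W(\cdot,\lambda)$, and their powers are $2W_\lambda$. Differentiating (\ref{e:LS}) in $z$ shows that, at each such wave, $\hat u_z$ maps $\ker D_z^2W$ isomorphically onto $\ker L_1$. Replacing $\phi$ by $\eta\phi$ replaces $W(z,\lambda)$ by $W(z/\eta,\lambda)$.

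We call a function $f(z,\lambda)$ \emph{admissible} if $f(0,\lambda)=0$ and $f(z,0)=O(|z|^3)$. A function with $\nabla_zf(0,0)=0$ is \emph{isolated} if $\nabla_zf$ and $\det D_z^2f$ have no common zero in a punctured neighborhood of the origin in $\R^{m+1}$. A bifurcation is isolated if its reduced action is, that is, if $L_1$ is invertible at all other nearby waves. Finally, $j^k$ denotes the Taylor polynomial of degree $k$ at $(z,\lambda)=(0,0)$.

\section{The main results}

Fix a smooth function $g$ with
\begin{equation}\label{e:g}
g(r)=\gamma r^p+O(r^{p+1}),\qquad\gamma\ne0,\quad p\in\{1,2,\dots\}.
\end{equation}
This covers cubic, cubic-quintic and saturable nonlinearities of both signs. Consider the special case
\begin{equation}\label{e:V}
\nabla^2u-\mu u-V(\x)u+g(u^2)u=0,\qquad V\in C_c^\infty(\R^N),\quad\mu>0,
\end{equation}
of (\ref{e:u}). Our main result is that this special case already contains all bifurcations.

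\medskip
\textbf{Theorem 1}
\begin{enumerate}
\item Under Assumption 1, $W(z,\lambda)-W(0,\lambda)$ is admissible, and $m=1$ if $N=1$.
\item Conversely, fix $g$ as in (\ref{e:g}), $N\ge1$, $k\ge3$ and $m\ge1$, with $m=1$ if $N=1$. There are $\mu_0>0$ and a polynomial $B(\lambda)$ with the following property. For every admissible polynomial $f$ on $\R^m\times\R$, there are a potential $V$ and a solitary wave $u_0$ of (\ref{e:V}) at $\mu_0$ such that $\dim\ker L_{10}=m$ and, in a suitable frame,
\begin{equation}\label{e:main}
W(z,\lambda)=B(\lambda)+f(z,\lambda)+O\big(|(z,\lambda)|^{k+1}\big).
\end{equation}
\end{enumerate}

For isolated bifurcations, the remainder in (\ref{e:main}) does not alter the solution diagram once $k$ is large.

\medskip
\textbf{Corollary 1} \ Let $g,N,m$ be as above, let $f$ be an admissible isolated polynomial, and let $K\ge1$. For some $V$, Eq.~(\ref{e:V}) has an isolated bifurcation whose waves at $\mu_0+\lambda$ are in one-to-one correspondence with the small critical points $z$ of $f(\cdot,\lambda)$. The wave corresponding to $z$ satisfies
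\[
\langle\phi,u-u_0\rangle=z+O(|\lambda|^K),\qquad P=2B'(\lambda)+2f_\lambda(z,\lambda)+O(|\lambda|^K).
\]

We now turn to power diagrams. An \emph{arc} is a curve
\begin{equation}\label{e:arc}
\mu-\mu_0=\pm t^{q},\qquad P-P_0=\pi(t),
\end{equation}
where $t$ is small and real, the sign is fixed, $q\ge1$ is an integer, and $\pi$ is real analytic with $\pi(0)=0$. A finite list of arcs assigns to each small $\mu-\mu_0\ne0$ a list of powers, one for each arc and each real solution $t$ of the first equation in (\ref{e:arc}). The list of arcs is the \emph{power diagram} of a bifurcation if these are the powers of the nearby waves, each wave being counted once.

\medskip
\textbf{Theorem 2} \ Let $g$ satisfy (\ref{e:g}).
\begin{enumerate}
\item If $g$ is analytic, the power diagram of every isolated bifurcation of (\ref{e:V}) is a finite list of arcs.
\item Conversely, let $N\ge2$. For every finite list of arcs and every $K\ge1$, there is a potential for which (\ref{e:V}) has an isolated bifurcation, at some $(\mu_0,P_0)$, with this power diagram up to errors $O(|\mu-\mu_0|^K)$ in the powers. One can take $m\le4$.
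\item Let $g$ be analytic, and consider an isolated bifurcation with $m=1$, as is always the case for $N=1$. Then the slopes of the power curves at the bifurcation point take at most two values in $\R\cup\{\infty\}$. If the number of waves on one side of $\mu_0$ is even, they take at most one finite value.
\end{enumerate}

\textbf{Remark 1} \ The first parts of both theorems are standard. They are included to show that the second parts are exhaustive. The three bifurcations of \cite{Y1} have the models $f=z^3+\lambda z$, $z^4+\lambda z^2$ and $z^3-\lambda^2z$.

\section{Proofs of the main results}

Theorem 1 will follow from the existence of one sufficiently degenerate wave. Call a wave $(u_*,\mu_0)$ of (\ref{e:V}), with a frame of $m$ elements, \emph{universal of order $k$} if
\begin{itemize}
\item[(U1)] $j^kW$ does not depend on $z$;
\item[(U2)] $v\mapsto j^k\int v\,\hat u^2\,d\x$ maps $C_c^\infty(\R^N)$ onto the polynomials of degree at most $k$ in $(z,\lambda)$.
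\end{itemize}
Condition (U2) says that the Taylor coefficients of $\hat u^2$ up to degree $k$ are linearly independent functions of $\x$. It persists under small perturbations, since finitely many $v$ suffice to verify it. Neither condition is affected by rescaling $\x$, $u$, $z$, $\lambda$ or $W$.

\medskip
\textbf{Lemma 1} \ Let $\sigma=\operatorname{sign}\gamma$. If a universal wave of order $k$ exists for the nonlinearity $\sigma r^p$ and some potential, then part 2 of Theorem 1 holds for $g$.

\medskip
\textbf{Proof} \ Given a universal wave, add $\sum a_iv_i$ to its potential, and solve (\ref{e:LS}) with the same base point $u_*$ and the same frame. Since $\langle\phi,\partial_{a_i}\hat u\rangle=0$, we have
\[
\partial_{a_i}W=\frac12\int v_i\hat u^2\,d\x .
\]
By (U2), the $v_i$ can be chosen so that $a\mapsto j^kW$ is a local diffeomorphism at $a=0$. Whenever $\nabla_zW(0,0)=0$, the function $\hat u(0,0)$ is a wave for the new potential by (\ref{e:W}), and $W$ is its reduced action.

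The function $g_\eps(r)=g(\eps r)/(|\gamma|\eps^p)$ is smooth in $(\eps,r)$, and $g_0(r)=\sigma r^p$. Replace $g_0$ by $g_\eps$, and use the implicit function theorem to choose $a(\eps)$ so that $j^kW$ is unchanged. This gives a universal wave $\tilde u$ for $g_\eps$ with $\eps>0$ small. With $\theta^2=|\gamma|\eps^p$, the function $\sqrt\eps\,\tilde u(\theta\x)$ is then a universal wave for $g$ and the correspondingly rescaled potential and propagation constant.

Let $B=j^kW$ for this last wave. Since $f(0,\lambda)=0$, the polynomial $f(\eta z,\lambda)$ tends to zero with $\eta$. For small $\eta>0$ we can therefore choose $a$ so that $j^kW=B+j^k[f(\eta z,\lambda)]$. Then $\nabla_zW$ and $D_z^2W$ vanish at the origin, so $u_0=\hat u(0,0)$ is a wave with $\dim\ker L_{10}=m$. The frame $\eta\phi$ gives (\ref{e:main}). $\Box$

\medskip
\textbf{Proof of Theorem 1} \ Under Assumption 1, $\nabla_zW$ and $D_z^2W$ vanish at the origin by Sec.~2. If $N=1$, two localized solutions of $L_{10}\psi=0$ have zero Wronskian, so $m=1$. This proves part 1. By Lemma 1, it remains to construct universal waves for $g(r)=\sigma r^p$, $\sigma=\pm1$.

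\medskip
\textbf{Case 1: one spatial dimension}

We use a wide well, inside which the wave is close to a periodic solution. Translation of this periodic solution supplies the degeneracy. Put $\mu=1+\lambda$. Where $V=-2$, Eq.~(\ref{e:V}) is
\begin{equation}\label{e:osc}
u''+(1-\lambda)u+\sigma u^{2p+1}=0 .
\end{equation}
Its solutions of energy $E$ satisfy
\[
u'^2=D(u):=2E-(1-\lambda)u^2-\frac{\sigma}{p+1}u^{2p+2}.
\]

\emph{Step 1: a family of periodic solutions.} For small $E>0$ the orbits near the origin are closed. Their frequency $\Omega(E,\lambda)$ is analytic, and $\Omega(E,0)=1+\sigma C_pE^p+O(E^{2p})$ with $C_p>0$. Hence $\Omega_E\ne0$ for small $E>0$.

We also need a complex period. For small $E>0$ the roots of $D$ are simple. Two of them tend to zero with $E$, and the others tend to distinct nonzero limits. Join the small positive root to a fixed small $u_1>0$ along the real axis, and continue to one of the large roots along a path that avoids the remaining roots. Let $\Gamma$ be a loop based at $0$ which goes once around this path and encloses no other root. Then $\sqrt D$ is single-valued along $\Gamma$, and we set
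\[
\omega(E,\lambda)=\oint_\Gamma D^{-1/2}\,du .
\]
Up to sign, $\omega$ is twice the integral along the path. As $E\to0$, the contribution of the real segment diverges, because $\int_0^{u_1}du/u=\infty$, while the rest stays bounded. Thus $\Theta(E)=\omega(E,0)\Omega(E,0)$ is analytic and not constant. Fix a small $E_0>0$ with $\Theta'(E_0)\ne0$, and put $\Omega_0=\Omega(E_0,0)$.

Define $E_*(\lambda)$ near $E_0$ by $\Omega(E_*(\lambda),\lambda)=\Omega_0$, and put $\omega_*(\lambda)=\omega(E_*(\lambda),\lambda)$. With $e(\lambda)=E_*(\lambda)(1-\lambda)^{-1-1/p}$, scaling in (\ref{e:osc}) gives
\[
\Omega(e,0)=\Omega_0(1-\lambda)^{-1/2},\qquad\omega_*=\Theta(e)/\Omega_0 .
\]
The first identity shows that $e'(0)\ne0$, and the second then gives
\begin{equation}\label{e:omega}
\omega_*'(0)\ne0 .
\end{equation}
Let $\varphi(x,\lambda)$ be the solution of (\ref{e:osc}) with energy $E_*(\lambda)$, $\varphi(0,\lambda)=0$ and $\varphi_x(0,\lambda)>0$.

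\emph{Step 2: the functions $\partial_x^i\partial_\lambda^j\varphi^2|_{\lambda=0}$, $i,j\ge0$, are linearly independent on $(0,1)$.} Suppose that
\begin{equation}\label{e:rel}
\sum_{j=0}^JQ_j(\partial_x)\,\partial_\lambda^j\varphi^2\big|_{\lambda=0}=0
\end{equation}
for polynomials $Q_j$ with $Q_J\ne0$. Near $x=0$, $\varphi$ is the inverse function of $x=\int_0^uD^{-1/2}du$. Let $u$ go $r$ times around $\Gamma$, with $\lambda=0$. Then $x$ traces a complex path from $0$ to $r\omega_*(0)$. The solution $\varphi(\cdot,\lambda)$ continues analytically along this path for all small $\lambda$, and its germ at the endpoint is $\varphi(x-r\omega_*(\lambda),\lambda)$. Relation (\ref{e:rel}) is preserved by the continuation. Hence, for $x$ near $0$ and every integer $r\ge0$,
\[
\sum_{j=0}^JQ_j(\partial_x)\,\partial_\lambda^j\Big[\varphi^2\big(x-r(\omega_*(\lambda)-\omega_*(0)),\lambda\big)\Big]_{\lambda=0}=0 .
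\]
The left side is a polynomial in $r$. Its coefficient of $r^J$ is $(-\omega_*'(0))^JQ_J(\partial_x)\partial_x^J\rho$, where $\rho=\varphi^2(\cdot,0)$. By (\ref{e:omega}), the periodic function $\rho$ solves a nontrivial linear equation with constant coefficients. It is therefore a trigonometric polynomial, of some degree $n\ge1$. But
\[
\rho'^2=4\rho\Big(2E_0-\rho-\frac{\sigma}{p+1}\rho^{p+1}\Big),
\]
and the two sides have degrees $2n$ and $(p+2)n$. This is a contradiction.

Define $\tau(z,\lambda)$ near $0$ by $\varphi(\tau,\lambda)=z$, and put $\bar u(x;z,\lambda)=\varphi(x+\tau,\lambda)$. The map $(z,\lambda)\mapsto(\tau,\lambda)$ is a local diffeomorphism. Hence there are $v_i\in C_c^\infty(0,1)$ such that
\begin{equation}\label{e:span}
\text{the jets }\ j^k\!\int v_i\bar u^2\,dx\ \text{ span all polynomials of degree at most }k .
\end{equation}

\emph{Step 3: the wide well.} Let $V_-$ be smooth, with $V_-=0$ for $x\le-1$ and $V_-=-2$ for $x\ge0$. For this potential, the small solutions that decay at $-\infty$ satisfy $u'=u\,(1+\lambda-\sigma u^{2p}/(p+1))^{1/2}$ on $x\le-1$. They depend smoothly, in $H^1(-\infty,0)$, on $\lambda$ and $b=u(-1)$. Their energy at $x=0$ is $C(\lambda)b^2+O(b^3)$ with $C>0$.

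Let $\theta$ be the angle variable of (\ref{e:osc}), so that $\theta'=\Omega$, with $\theta=0$ on $\{u=0,\,u'>0\}$. If $E_0$ was chosen small enough, the data at $x=0$ of the decaying solutions with $b>0$ form a smooth curve $\theta=\theta_-(E,\lambda)$ for $E$ near $E_0$.

Take $L=2\pi n/\Omega_0$ with $n$ a large integer, $\eps=1/L$, and
\[
V(x)=V_-(L-|x|)+\sum a_iv_i(x).
\]
Between $x=-L$ and $x=0$ the angle advances by $L\Omega$. Thus a solution decays at $-\infty$ if its data at $x=0$ satisfy
\begin{equation}\label{e:twist}
\Omega(E,\lambda)-\Omega_0=\eps\,\big(\theta-\theta_-(E,\lambda)\big).
\end{equation}
Since $\Omega_E\ne0$, this determines $E$ as a smooth function of $(\theta,\lambda,\eps)$ near the origin, equal to $E_*(\lambda)$ at $\eps=0$. We write this curve as $u(0)=z$, $u'(0)=q^-(z,\lambda,\eps)$.

For $a=0$, the symmetry $u(x)\mapsto-u(-x)$ gives a corresponding curve of solutions that decay at $+\infty$. For small $a$, transport that curve to $x=1$ by (\ref{e:osc}), and back to $x=0$ by the equation with $\sum a_iv_i$ included. The result is a curve $u(0)=z$, $u'(0)=q^+(z,\lambda,a,\eps)$. The mismatch $h=q^--q^+$ is smooth in all its arguments, including at $\eps=0$, and $h\equiv0$ when $a=0$ and $\eps=0$.

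On $(0,1)$ the energy satisfies $E'=\sum a_iv_i\,uu'$. For $\eps=0$, the solutions defining $q^+$ have energy $E_*(\lambda)$ at $x=1$, whatever $a$ is. Also $\bar u_z=\bar u_x/\bar u_x(0)$. At $a=0$, $\eps=0$ we therefore obtain the Melnikov-type formula
\[
\partial_{a_i}h=\frac1{\bar u_x(0)}\int v_i\bar u\bar u_x\,dx=\frac12\,\partial_z\int v_i\bar u^2\,dx .
\]
By (\ref{e:span}), $a\mapsto j^{k-1}h$ is a submersion there. Hence there is $a(\eps)\to0$ with $j^{k-1}h=0$.

Take $a=a(\eps)$, and let $\hat u(z,\lambda)\in H^1(\R)$ consist of the two decaying half-line solutions with $u(0)=z$. Then
\[
S'(\hat u,1+\lambda)=h\,\delta_0,\qquad\langle\delta_0,\hat u\rangle=z ,
\]
where $\delta_0\in Y=H^{-1}$ is the Dirac mass. Thus $u_*=\hat u(0,0)$ is a solitary wave. To see that $\delta_0$ is a frame, let $(w,c)$ be in the kernel of (\ref{e:border}). On each half-line, $w$ is a decaying solution of the linearized equation, hence a multiple of $\hat u_z$. Since $\hat u_z(0)=1$ and $w(0)=0$, we get $w=0$ and $c=0$.

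Now $W_z=h$ by (\ref{e:W}), which gives (U1). On $(0,1)$, $\hat u$ and its derivatives in $(z,\lambda)$ tend to those of $\bar u$ as $\eps\to0$. So (U2) follows from (\ref{e:span}) for large $n$.

\medskip
\textbf{Case 2: two or more spatial dimensions}

We first find a universal critical point of a polynomial, and then obtain this polynomial as the small-amplitude limit of the action.

\emph{Step 1: a polynomial model.} Let $y=(y_\alpha)\in\R^n$ be indexed by the multi-indices $\alpha\in\mathbb N_0^{m+1}$ with $|\alpha|\le k$. Write $\xi_1,\dots,\xi_{m+1}$ for the coordinates with $|\alpha|=1$, and put $z=(\xi_1,\dots,\xi_m)$. For a form $R$ of degree $2p+2$ and a quadratic form $A$, let
\begin{equation}\label{e:Phi}
\Phi(y,\lambda)=\frac{R(y)}{2p+2}+\frac12A(y)+\frac\lambda2|y|^2 .
\end{equation}
For each $|\alpha|\ge2$, fix a splitting $\alpha=\alpha'+\alpha''$ into nonzero multi-indices, and put $Q_\alpha=y_0y_\alpha-y_{\alpha'}y_{\alpha''}$. With $\rho=(k+1)^p$ and $\delta>0$, define
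\[
R_1=y_0^{2p+2}+y_0^{2p-2}\sum Q_\alpha^2,\qquad R_*=|y|^{2p+2}+\delta R_1,\qquad A_*=-\rho|y|^2-\delta y_0^2 .
\]
For $(R,A)=(R_*,A_*)$ we have
\[
\Phi=\Big[\frac{|y|^{2p+2}}{2p+2}-\frac{\rho-\lambda}2|y|^2\Big]+\delta\Big[\frac{y_0^{2p+2}}{2p+2}-\frac{y_0^2}2\Big]+\frac{\delta\,y_0^{2p-2}}{2p+2}\sum Q_\alpha^2 .
\]
The equations $y_0=1$, $Q_\alpha=0$ say that $y_\alpha=\xi^\alpha$ for all $\alpha$. Let $y_*$ be their solution with $\xi=(0,\dots,0,1)$, so that $|y_*|^{2p}=\rho$. Near $y_*$, the functions $(\xi,y_0,Q_\alpha)$ are coordinates, since their Jacobian is triangular. In these coordinates $\partial|y|^2/\partial\xi_{m+1}>0$ at $y_*$. Hence $(z,|y|^2,y_0,Q_\alpha)$ are coordinates too.

It follows that, for fixed small $(z,\lambda)$, $\Phi$ has a nondegenerate minimum $\hat y(z,\lambda)$ at
\[
|y|^{2p}=\rho-\lambda,\qquad y_0=1,\qquad Q_\alpha=0 .
\]
The minimum value does not depend on $z$. Moreover, $(z,\lambda)\mapsto\xi(\hat y)$ is a local diffeomorphism, and $\hat y_0\hat y_\alpha=\xi^\alpha$. Therefore
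\begin{itemize}
\item[(M1)] $j^k[\Phi(\hat y,\lambda)]$ does not depend on $z$;
\item[(M2)] the jets $j^k[\dot A(\hat y)]$, with $\dot A$ a quadratic form, are all the polynomials of degree at most $k$.
\end{itemize}
For $(R,A)$ near $(R_*,A_*)$, the nondegenerate constrained critical point $\hat y$ persists. The derivative of $\Phi(\hat y,\lambda)$ in the direction $\dot A$ is $\frac12\dot A(\hat y)$. By (M2) and the implicit function theorem, for every $R$ in a neighborhood $\mathcal R$ of $R_*$ there is an $A$ for which (M1) and (M2) hold.

\emph{Step 2: sums of powers.} Monomials are linearly independent on a ball. So there is $\chi\in C_c(\R^n)$ whose moments of degrees $0$ and $2$ vanish and which satisfies $\int(t\cdot y)^{2p+2}\chi(t)\,dt=(2p+1)!!\,R_1(y)$. Fix $\delta>0$ so small that the standard Gaussian density plus $\delta\chi$ is nonnegative. It is then a probability density. By the law of large numbers, there are $t^1,\dots,t^M\in\R^n$ for which
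\begin{equation}\label{e:mom}
\frac1M\sum_i(t^i\cdot y)^2\approx|y|^2,\qquad\frac1M\sum_i(t^i\cdot y)^{2p+2}\approx(2p+1)!!\,R_*(y).
\end{equation}
Here and below, $\approx$ means that the coefficients can be made as close as we wish.

\emph{Step 3: a multiple eigenvalue.} Given distinct $\kappa_1,\dots,\kappa_M>0$, the $M$-soliton solution of the Korteweg--de Vries equation is a family of smooth, negative, exponentially decaying potentials on $\R$ whose negative spectrum is exactly $\{-\kappa_i^2\}$. For large times these potentials are uniformly close to a sum of widely separated translates of the wells $-2\kappa_i^2\sech^2\kappa_ix$ \cite{GGKM,Ta}. The corresponding translates of $(\kappa_i/2)^{1/2}\sech\kappa_ix$ are approximate eigenfunctions. Since the eigenvalues are simple and fixed, the true normalized eigenfunctions approach these translates in $H^2$.

Choose the $\kappa_i$ near $1$, with all sums $\kappa_i+\kappa_j$, $i\le j$, distinct. Let $V_1$ and $V_2$ be potentials of this kind, with eigenvalues $-\kappa_i^2$ and $\kappa_i^2-2$ respectively. Put
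\[
V_0(\x)=V_1(x_1)+V_2(x_2)-2\sum_{j\ge3}\sech^2x_j\le0,\qquad T_0=-\nabla^2+V_0+N .
\]
By separation of variables, zero is an isolated eigenvalue of $T_0$. Its eigenspace $\mathcal E$ has an orthonormal basis of product functions $\Psi_1,\dots,\Psi_M$. As $x_1\to+\infty$, $\Psi_i$ decays exactly like $e^{-\kappa_ix_1}$, so the products $\Psi_i\Psi_j$, $i\le j$, are linearly independent. Taking the $\kappa_i$ close to $1$, and then the wells far apart, we get
\[
\int\Big(\sum s_i\Psi_i\Big)^{2p+2}d\x\approx C\sum s_i^{2p+2},\qquad C=C(N,p)>0 .
\]
Let $\psi_\alpha=M^{-1/2}\sum_it^i_\alpha\Psi_i$, and let $\mathcal E'\subset\mathcal E$ be the span of these functions. By (\ref{e:mom}), with $c_0=(2p+1)!!\,CM^{-p}$,
\begin{equation}\label{e:psi}
\int(y\cdot\psi)^2d\x\approx|y|^2,\qquad c_0^{-1}\int(y\cdot\psi)^{2p+2}d\x\approx R_*(y).
\end{equation}
In particular the $\psi_\alpha$ are linearly independent. So are their pairwise products, because this property passes from $\mathcal E$ to its subspaces.

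\emph{Step 4: compact support and selection of $\mathcal E'$.} Independence of the products is the transversality condition used by Colin de Verdi\`ere \cite{CdV} to preserve multiple eigenvalues, and we use it in the same way. For symmetric $M\times M$ matrices $a$, choose $v_a\in C_c^\infty$, linear in $a$, with $\langle\Psi_i,v_a\Psi_j\rangle=a_{ij}$. Let $0\le\chi_L\le1$ be a smooth compactly supported cutoff equal to $1$ on $|\x|\le L$, and put
\[
T=-\nabla^2+\chi_LV_0+v_a+N .
\]
Let $\Pi$ be the orthogonal projection on $\mathcal E$, and let $T_\perp$ be the compression of $T$ to $\mathcal E^\perp$. As $L\to\infty$,
\[
\Pi T\Pi=a+o(1),\qquad\|(1-\Pi)T\Pi\|=O(|a|)+o(1).
\]

For $a=0$ we have $T\ge T_0$, and $(T-T_0)w\to0$ for each $w\in L^2$. By the min-max principle, the spectrum of $T$ in a fixed small interval around zero consists of exactly $M$ eigenvalues when $L$ is large. Since $T-(0\oplus T_\perp)\to0$ in norm, $T_\perp$ has no spectrum in half of that interval. Thus $T_\perp^{-1}$ is uniformly bounded for large $L$ and small $a$. The Schur complement
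\[
\Sigma(a)=\Pi T\Pi-\Pi T\,T_\perp^{-1}(1-\Pi)T\Pi=a+O(|a|^2)+o(1)
\]
is symmetric and continuous in $a$.

Let $\Pi'$ be the orthogonal projection of $\mathcal E$ with kernel $\mathcal E'$. For small $\theta>0$ and then large $L$, the map $a\mapsto a-\Sigma(a)+\theta\Pi'$ sends the operator-norm ball $|a|\le2\theta$ into itself. Brouwer's theorem gives an $a$ with $\Sigma(a)=\theta\Pi'$. Then
\[
\ker T=\{\Psi-T_\perp^{-1}(1-\Pi)T\Psi:\ \Psi\in\mathcal E'\}.
\]
This space tends to $\mathcal E'$ in $L^2$ as $\theta\to0$ and $L\to\infty$. It also converges in $L^{2p+2}$, since normalized eigenfunctions are uniformly bounded by elliptic regularity.

After orthonormalizing, we have a potential $V_*=\chi_LV_0+v_a\in C_c^\infty$ and an orthonormal basis of $\ker T$, again denoted by $(\psi_\alpha)$, whose pairwise products are independent. By (\ref{e:psi}) we can arrange that
\[
R(y):=c_0^{-1}\int(y\cdot\psi)^{2p+2}d\x\ \in\ \mathcal R .
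\]

\emph{Step 5: small amplitudes.} Choose $v^A\in C_c^\infty$, linear in the quadratic form $A$, with $\int v^A(y\cdot\psi)^2d\x=A(y)$. For small $\eps>0$ put
\[
V=V_*-\sigma\eps v^A,\qquad\mu=N-\sigma\eps\lambda,\qquad u=\beta\,(y\cdot\psi+w),\qquad\beta^{2p}=\eps/c_0,
\]
where $w\perp\ker T$. Then
\[
\beta^{-2}S=\tfrac12\langle Tw,w\rangle-\sigma\eps J(y\cdot\psi+w),\qquad
J(u)=\int\Big(\frac{v^A+\lambda}2u^2+\frac{u^{2p+2}}{(2p+2)c_0}\Big)d\x .
\]
Since $T$ is invertible on $(\ker T)^\perp$, the equation $\partial_wS=0$ has a nondegenerate solution $w=O(\eps)$, smooth in $(y,\lambda,A,\eps)$. Substituting it gives $S=-\sigma\eps\beta^2\Phi^\eps(y,\lambda)$. Here $\Phi^\eps$ is smooth up to $\eps=0$, and $\Phi^0$ is (\ref{e:Phi}).

Take $A$ as provided by Step 1, and eliminate the components of $y$ other than $z$. By (M2), for small $\eps$ we can adjust $A$ so that (M1) holds for $\Phi^\eps$. Then $(z,\lambda)=(0,0)$ gives a solitary wave. Both eliminations are nondegenerate, so the $m$ functions $\psi_\alpha/\beta$ that correspond to $z$ form a frame. Condition (U1) is (M1). As $\eps\to0$, $\hat u/\beta$ tends to $\hat y\cdot\psi$ with all derivatives in $(z,\lambda)$, so (M2) gives (U2). This completes the proof of Theorem 1. $\Box$

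\medskip
The next lemma is a finite determinacy statement of a familiar kind. We need the uniformity in its last sentence.

\medskip
\textbf{Lemma 2} \ Let $f$ be analytic and isolated, and let $K\ge1$. There is a $k$ such that every smooth $\tilde f$ with $j^k\tilde f=j^kf$ is isolated, and the small critical points $z$ of $f(\cdot,\lambda)$ and $\tilde z$ of $\tilde f(\cdot,\lambda)$ correspond bijectively, with
\[
|\tilde z-z|+|\tilde f_\lambda(\tilde z,\lambda)-f_\lambda(z,\lambda)|=O(|\lambda|^K).
\]
If $f$ is a polynomial, $k$ depends only on $m$, $K$ and a bound for $\deg f$.

\medskip
\textbf{Proof} \ The origin is an isolated zero of $\nabla_zf(\cdot,0)$. Otherwise the curve selection lemma would give a curve of zeros, along which $\det D_z^2f=0$. Put $r=|(z,\lambda)|$. The \L ojasiewicz inequality gives $C>0$ and $\nu\ge1$ such that, near the origin,
\[
|\nabla_zf|+|\det D_z^2f|\ge Cr^\nu,\qquad|\nabla_zf(z,0)|\ge C|z|^\nu .
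\]
A real polynomial $G$ of degree $d$ on $\R^n$ with an isolated zero at $0$ satisfies $|G(x)|\ge C|x|^{(d-1)^n+1}$ near $0$ \cite{Gw}. Applied to the corresponding sums of squares, this bounds $\nu$ in terms of $m$ and $\deg f$.

Take $k\ge\nu(K+1)+2$. Both inequalities then hold, with $C/2$, for all $f+t(\tilde f-f)$, $0\le t\le1$. For small $\lambda\ne0$, the critical points of these functions in a fixed small ball are therefore nondegenerate and satisfy $r=O(|\lambda|^{1/\nu})$. They can be followed from $t=0$ to $t=1$ and back, with $|dz/dt|=O(r^{k-\nu})=O(|\lambda|^K)$. Finally, $\tilde f_\lambda-f_\lambda=O(r^k)$. $\Box$

\medskip
Corollary 1 follows from Theorem 1, Lemma 2 and (\ref{e:W}).

For Theorem 2 we must prescribe critical values. Let
\[
h_b(\zeta)=\zeta^{n+1}+\sum_{i=0}^{n-1}b_i\zeta^i,
\]
and let $\Lambda(b)$ be the monic polynomial of degree $n$ in a variable $s$ whose roots are the critical values of $h_b$. By the Lyashko--Looijenga theorem \cite{Lo}, \cite[Ch.~5]{LZ}, $\Lambda:\mathbb C^n\to\mathbb C^n$ is a proper polynomial map, $\Lambda^{-1}(s^n)=\{0\}$, and $\Lambda$ is an unramified covering of degree $(n+1)^{n-1}$ over the polynomials with distinct roots.

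\medskip
\textbf{Lemma 3} \ Let $G(s,\lambda)$ be a real polynomial, monic of even degree $n\ge2$ in $s$. Suppose that $G(s,0)=s^n$ and that its roots are distinct for small $\lambda\ne0$. Then there are an odd $r$ and a real analytic $b(y)$ with $b(0)=0$ and $\Lambda(b(y))=G(\cdot,y^r)$.

\medskip
\textbf{Proof} \ For small $\lambda>0$, the fiber $\Lambda^{-1}(G(\cdot,\lambda))$ has an odd number of points. Monodromy around $\lambda=0$ divides it into cycles, and complex conjugation permutes these cycles. Hence some cycle of odd length $r$ is invariant under conjugation, and so it contains a real point. The branch through this point is holomorphic in $y=\lambda^{1/r}$, tends to zero with $y$, and is real for $y>0$. $\Box$

\medskip
\textbf{Proof of Theorem 2}

\emph{Part 1.} If $g$ is analytic, so is $W$. The real analytic set $\nabla_zW=0$ is, away from the origin, locally a graph over $\lambda$. Its germ is thus the origin together with finitely many injectively parametrized analytic curves that meet only there. On each of them $\lambda\not\equiv0$, so the parameter can be chosen with $\lambda=\pm t^q$. The power $2W_\lambda$ is analytic in $t$.

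\emph{Part 2.} We construct an isolated polynomial $f$ for which $2f_\lambda$ traces the given arcs. Denote them by $\lambda=\lambda_j(t)=\pm t^{q_j}$, $P-P_0=\pi_j(t)$, $j=1,2,\dots$.

\emph{Step 1: the critical values.} Truncate $\pi_j$ at degree $Kq_j$, and put
\[
s_j(t)=\frac12\int_0^t\pi_j(t')\lambda_j'(t')\,dt'+j\,t^{(K+1)q_j+1}.
\]
Then $2\,ds_j/d\lambda=\pi_j+O(|\lambda|^K)$. Consider the values $s_j(t)$ at all complex roots $t$ of $\lambda_j(t)=\lambda$, together with the two values $\pm i\lambda^2$. These $n=2+\sum q_j$ functions of $\lambda$ are $o(|\lambda|)$. They are distinct for small $\lambda\ne0$, because their highest terms differ. They are the roots of a real polynomial $G(s,\lambda)$ that is monic in $s$. Since $s_j(\bar t)=\overline{s_j(t)}$, distinctness shows that, for real $\lambda$, the real roots are exactly those with $t$ real.

\emph{Step 2: realization after an odd ramification.} We claim that there are an odd $q$ and an analytic isolated function $H(\zeta,y)$, with $\zeta\in\R$ or $\R^2$ and parameter $y$, such that $H(\zeta,0)=O(|\zeta|^3)$ and, for small $y\ne0$, the map $H(\cdot,y)$ sends its critical points bijectively onto the real roots of $G(\cdot,y^q)$.

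If $n$ is even, take $H=h_{b(y)}(\zeta)$ from Lemma 3. Its complex critical values are distinct. Hence its critical points are nondegenerate, and a critical point is real exactly when its value is real.

Let $n\ge3$ be odd. Then some $q_j$ is odd. Put $\lambda=\tau^{q'}$, where $q'\ge3n$ is an odd multiple of this $q_j$. One root of $G$ becomes a real polynomial $s_*(\tau)$. For the other roots $s$, the quotients $(s-s_*)/\tau^{3n}$ tend to zero. They are the roots of a real polynomial of even degree $n-1$. By Lemma 3, with $\tau=y^r$, they are the critical values of a polynomial $h_{b(y)}$ of degree $n$.

We add one more critical point, with value zero. Put
\[
\mathcal H_b(\zeta_1,\zeta_2)=\ell\cdot\big(h_b(\zeta_1)-\zeta_2^2\big),\qquad\ell=1-\tfrac12\zeta_1-\zeta_2 .
\]
At a real critical point of $\mathcal H_0$ with $\ell\ne0$, elimination gives
\[
\zeta_2=-n\zeta_1^{n-1},\qquad\zeta_1^{n-1}\big[(n+1)\zeta_1-2n-3n^2\zeta_1^{n-1}\big]=0 .
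\]
The bracket is negative both for $\zeta_1\le1$ and for $\zeta_1>1$, so this point is the origin. At a critical point with $\ell=0$ we have $\zeta_1^n=(1-\zeta_1/2)^2$. This equation has exactly one real root, which lies in $(0,2)$ and is simple. There the zero sets of the two factors of $\mathcal H_0$ cross transversally. This crossing persists for small $b$, as a nondegenerate critical point with value zero.

At the origin, the coordinates $\xi_1=\ell^{1/n}\zeta_1$, $\xi_2=\ell^{1/2}\zeta_2$ turn $\mathcal H_0$ into $\xi_1^n-\xi_2^2$. The functions $\partial_{b_i}\mathcal H_b=\ell\zeta_1^i$, $0\le i\le n-2$, form a basis of its local algebra. So $\mathcal H_b$ is a miniversal deformation, and it is analytically equivalent to the miniversal deformation $h_b(\xi_1)-\xi_2^2$ \cite[\S8]{AGV}. Thus there is a real analytic local diffeomorphism $b\mapsto\tilde b$ such that, near the origin, $\mathcal H_{\tilde b}$ equals $h_b(\xi_1)-\xi_2^2$ in suitable $b$-dependent coordinates.

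Give $\zeta_1,\zeta_2$ the weights $2,n$. The part of $\mathcal H_b$ of highest weight is $\zeta_2^3-\zeta_1^n\zeta_2$, whose only critical point is the origin. Hence the critical points of $\mathcal H_b$ stay bounded as $b\to0$, and for small $b$ there are no others than those just described. The function
\[
H(\zeta,y)=s_*(\tau)+\tau^{3n}\,\mathcal H_{\tilde b(y)}(\zeta_1/\tau^2,\ \zeta_2/\tau^n),\qquad\tau=y^r,
\]
is analytic and equals $\zeta_2^3-\zeta_1^n\zeta_2$ at $y=0$. It proves the claim, with $q=q'r$.

In both cases, replacing $y$ by an odd power of $y$, we may assume that $H=O(|(\zeta,y)|^3)$, $q\ge3$ and $q\ge\max q_j$. On the half-branch of critical points that belongs to a real root $s(\lambda)$, we have $H_y=qy^{q-1}s'(y^q)$. By Lemma 2, we may replace $H$ by a Taylor polynomial of high degree. It remains isolated, with the same half-branches, on which now
\begin{equation}\label{e:Hy}
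H_y=qy^{q-1}\big[s'(y^q)+O(|y|^{qK})\big].
\end{equation}

\emph{Step 3: removing the ramification.} Let $e(\lambda)=\sum_{i=2}^Ke_i\lambda^i$ be arbitrary, and fix $M$ with $2M\ge q(K+1)$. With $z=(\zeta,y,w)$, define
\[
f(z,\lambda)=w(\lambda-y^q)-w^{2M+1}y+H(\zeta,y)+e(y^q).
\]
This is an admissible polynomial with $m\le4$. Its critical points satisfy
\begin{equation}\label{e:crit}
\nabla_\zeta H=0,\qquad w(qy^{q-1}+w^{2M})=H_y+qy^{q-1}e'(y^q),\qquad\lambda=y^q+(2M+1)w^{2M}y .
\end{equation}
For $y=0$ the only small solution is the origin. For $y\ne0$, the first equation selects a half-branch of Step 2. By (\ref{e:Hy}), the right side of the second equation is then $qy^{q-1}w_0$, where
\[
w_0=s'(y^q)+e'(y^q)+O(|y|^{qK})=O(|y|).
\]
Since $q$ is odd, the left side has positive derivative in $w$. So there is a unique solution $w$. It satisfies $|w|\le|w_0|$ and $w=w_0+O(|y|^{2M+2-q})$.

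The third equation now gives $\lambda=y^q+O(|y|^{2M+1})$. This function of $y$ is semialgebraic, so its expansion can be differentiated, and $d\lambda/dy\ne0$. Each of the three successive eliminations is nondegenerate. Therefore $f$ is isolated and has exactly one small critical point for each real root $s(\lambda)$. Since $s''=O(1/|\lambda|)$, at this point
\[
f_\lambda=w=s'(\lambda)+e'(\lambda)+O(|\lambda|^K).
\]

\emph{Step 4: conclusion.} The degree of $f$ is bounded independently of $e$, so a single $k$ in Lemma 2 serves for all $e$. Theorem 1 provides a polynomial $B$ that does not depend on $f$. Choose $e$ to cancel the terms of $B$ of degrees $2,\dots,K$, and realize the resulting $f$ by Theorem 1. By Lemma 2, the bifurcation is isolated, and its waves have the powers
\[
2B'(\lambda)+2f_\lambda+O(|\lambda|^K)=2B'(0)+\pi_j(t)+O(|\lambda|^K),
\]
one for each $j$ and each real $t$ with $\lambda_j(t)=\lambda$.

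\emph{Part 3.} Write
\[
W=W(0,\lambda)+W_0(z)+\lambda W_1(z)+\lambda^2zW_2(z,\lambda),\qquad W_1(0)=0 .
\]
Since the bifurcation is isolated, $W_0\sim\alpha z^a$ with $\alpha\ne0$. Put $P_1=2W_{\lambda\lambda}(0,0)$. Along each half-branch,
\[
(P-P_0)/\lambda=P_1+2W_1(z)/\lambda+o(1).
\]
If $W_1\equiv0$, all slopes equal $P_1$. Otherwise $W_1\sim\beta z^b$ with $\beta\ne0$. On a half-branch whose slope is not $P_1$ we have $\lambda=O(z^b)$, so $\lambda^2=o(\lambda z^{b-1})$. The equation $W_z=0$ then gives
\[
\lambda\sim-\frac{a\alpha}{b\beta}z^{a-b},\qquad\frac{2W_1}\lambda\sim-\frac{2b\beta^2}{a\alpha}z^{2b-a}.
\]
Hence $a\ge2b$. The slope is $P_1-\beta^2/\alpha$ if $a=2b$, and is infinite if $a>2b$. Finally, the number of waves on either side of $\mu_0$ has the parity of $a-1$. If that number is even, then $a\ne2b$. $\Box$

\section{Examples of solitary wave bifurcations}

Examples 1--3 follow from Corollary 1. They apply to every nonlinearity (\ref{e:g}), in particular to $g(r)=\pm r$.

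\medskip\noindent
\textbf{Example 1: arbitrary numbers of branches}

Let $m=1$, $f(0,\lambda)=0$ and
\[
f_z=(z^2+\lambda^2)\prod_{i=1}^{n}(z-i\lambda)\prod_{j=1}^{l}(z^2-j\lambda),\qquad n,l\ge0 .
\]
In every dimension, some potential has exactly $n$ nearby waves for $\mu<\mu_0$ and $n+2l$ for $\mu>\mu_0$. Changing $\lambda$ to $-\lambda$ in $f$ exchanges the two sides. So every pair of branch numbers with an even sum occurs. For analytic $g$, part 1 of Theorem 2 excludes all other pairs at isolated bifurcations.

\medskip\noindent
\textbf{Example 2: transcritical bifurcations, and pitchforks without symmetry}

The choice $f=z^3/3-\lambda^2z$ gives a transcritical bifurcation, with $P^\pm=2B'\mp4\lambda^2+O(\lambda^3)$. The example in \cite{Y1} was numerical and used a tuned nonlinearity of degree seven. We see that the cubic nonlinearity is enough.

The choice $f=z^4/4+z^5/5-\lambda z^2/2$ gives a pitchfork whose two new branches have
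\[
P^\pm=2B'-\lambda\pm\lambda^{3/2}+O(\lambda^2).
\]
Their powers differ, so no reflection or other power-preserving symmetry relates them.

\medskip\noindent
\textbf{Example 3: power curves that cross transversally}

Let $N\ge2$ and $f=z_1^3/3+z_2^6/6-\lambda z_1z_2$. For $\lambda\ne0$ the critical points are $(0,0)$ and $(\lambda^{2/3},\lambda^{1/3})$, with Hessian determinants $-\lambda^2$ and $9\lambda^2$. At these points $2f_\lambda$ equals $0$ and $-2\lambda$. Thus exactly two branches pass through the bifurcation point, and their power curves cross with different finite slopes. At the transcritical bifurcations of \cite{Y1} the two curves are tangent. For analytic $g$, part 3 of Theorem 2 shows that no isolated bifurcation at a simple zero eigenvalue, however degenerate, produces such a crossing.

\medskip\noindent
\textbf{Example 4: positive waves in weak potentials}

Let $N=1$ and $g(r)=r$. The free soliton $Q_\mu=\sqrt{2\mu}\,\sech\sqrt\mu\,x$, with $\mu_0=1$ and frame $Q_1'$, is universal of every order. Indeed, $\hat u$ is a translate of $Q_{1+\lambda}$, which gives (U1). For (U2), suppose that a nonzero polynomial in $(\partial_x,\partial_\mu)$ annihilates $Q_\mu^2$ at $\mu=1$ on some interval. The function $Q_\mu^2$ has double poles at $x_r(\mu)=i\pi(r+\frac12)\mu^{-1/2}$, $r\in\mathbb Z$. Comparing the most singular terms shows that the top homogeneous part of the polynomial vanishes at $(1,-x_r'(1))$ for every $r$. This is impossible.

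Letting $\eta\to0$ in the proof of Lemma 1, we obtain every admissible jet with an arbitrarily small potential supported in any prescribed interval. The waves are close to $Q_1$, so zero remains the lowest eigenvalue of $-\partial_x^2+\mu+V-u^2$. Hence they are positive.

\section{Summary and discussion}

We have classified, to every finite order, the solitary wave bifurcations that occur at an isolated zero eigenvalue of finite multiplicity. They are exactly the gradient bifurcations, with one reduced variable when $N=1$ and any number when $N\ge2$. Each of them occurs for every nonlinearity (\ref{e:g}) and a suitable compactly supported potential. For $N\ge2$, power diagrams of isolated bifurcations are arbitrary finite families of arcs, to any order. For $N=1$ they are, up to a common smooth term and to any order, those described by Corollary 1 with $m=1$, and for analytic $g$ they have at most two tangent lines.

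The results concern finite jets. These determine the local solution diagram of every isolated analytic model, but they do not settle which non-isolated solution sets occur exactly. We have not prescribed the location $(\mu_0,P_0)$. Except in Example 4, the waves constructed here need not be positive, and we make no claim about their stability. It remains to be determined which bifurcations with $m\ge2$ can occur on positive or stable waves.

\end{document}
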